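\documentclass[a4paper,10pt]{scrartcl}
\usepackage{amsmath,amssymb}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\B}{\mathcal B}
\newcommand{\N}{\mathcal N}
\newcommand{\R}{\mathcal R}
\newcommand{\Oo}{\mathcal O}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Ric}{Ric}

\title{On the Viscosity Threshold for Isotropic Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}\textbf{Abstract:}
Carlevaro and Montani found that a two-term quasi-isotropic expansion for radiation with \emph{bulk viscosity} $\zeta=\zeta_0\rho^{1/2}$ is consistent only for $\zeta_0<\zeta_0^*=2/(3\sqrt3)$. We determine what this threshold means for exact solutions, with no expansion and no symmetry. We consider singularities at which shear, vorticity and acceleration become negligible against the expansion rate, while curvature, velocity and their derivatives stay bounded in Hubble units.

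For every $\zeta_0>\zeta_0^*$ we prove that such a solution is \emph{exactly} Friedmann-Robertson-Walker (FRW) near the singularity. At $\zeta_0=\zeta_0^*$ the same holds if the anisotropy decays as a power, but there are exact non-FRW solutions which isotropize logarithmically. Non-FRW isotropic singularities therefore exist if and only if $\zeta_0\leqslant\zeta_0^*$. The result extends to $p=w\rho$ with $1/5<w\leqslant1$.
\end{abstract}

\section{The Viscous Isotropic Singularity}

The quasi-isotropic solution of Lifshitz and Khalatnikov \cite{lk} describes a radiation-filled Universe which leaves the singularity isotropically while carrying an arbitrary 3-metric. It was extended to other equations of state in \cite{kks}, and Goode and Wainwright \cite{gw} gave a conformal definition of such singularities. For perfect fluids with $p=w\rho$, $0<w\leqslant1$, Anguige and Tod \cite{at} proved that the initial 3-metric is free and determines the solution, which is FRW when the initial Weyl tensor vanishes.

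Viscosity was first studied in homogeneous models \cite{bk,bc}. Carlevaro and Montani \cite{cm1,cm2} brought it into the quasi-isotropic scheme. For radiation they obtained a 3-metric $t^xa_{ij}+t^2b_{ij}$ with $x=(1-\frac{3\sqrt3}{4}\zeta_0)^{-1}$. The second term is a correction only if $x<2$, that is $\zeta_0<2/(3\sqrt3)$. This shows that one particular expansion fails. It leaves open logarithmic corrections, corrections smaller than any power, and a different leading behavior. Our analysis allows for all three.

\paragraph{The viscous source}-\quad With $8\pi G=1$, the field equations are
\begin{equation}\label{field}
R_{ab}-\tfrac12Rg_{ab}=\rho\,u_au_b+Ph_{ab}\;,\qquad P=w\rho-3\zeta_0\sqrt\rho\,H\;,
\end{equation}
where $h_{ab}=g_{ab}+u_au_b$, $3H=\nabla_au^a$, $0<w\leqslant1$ and $\zeta_0>0$. We set
\begin{equation}
\zeta_0^*=(1+3w)/(3\sqrt3)\;,
\end{equation}
which is the value of \cite{cm1,cm2} for $w=1/3$. Shear, vorticity and acceleration are defined by $\nabla_bu_a=Hh_{ab}+\sigma_{ab}+\omega_{ab}-A_au_b$. Norms refer to the Riemannian metric $g^+=g+2u\otimes u$.

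\paragraph{Isotropy without an expansion}-\quad Consider a smooth solution of \eqref{field} on a connected manifold $M$, with $\rho\geqslant\rho_0>0$ and boundary $\{\rho=\rho_0\}$. We say that it has an \emph{isotropic singularity} if:
\begin{itemize}
\item[(i)] $H>0$, $\rho+P\geqslant c\rho$ for some $c>0$, and $M$ is complete in the metric $H^2g^+$;
\item[(ii)] $|\nabla^ju|\leqslant C_jH^j$ and $|\nabla^j\mathrm{Riem}|\leqslant C_jH^{j+2}$ for every $j\geqslant0$;
\item[(iii)] the anisotropy $n=(|\sigma|+|\omega|+|A|)/H$ tends to zero uniformly as $\rho\to\infty$.
\end{itemize}
Condition (i) makes $\rho$ diverge in the past of every fluid line, and it admits both closed and infinite Universes. Condition (ii) says that no structure forms on scales much shorter than the Hubble radius. The definition is modeled on the Hubble-normalized one of Lim \emph{et al.} \cite{lim}, but we prescribe neither the limit of $\rho/3H^2$ nor a rate of convergence. For $x<2$, the expansion of \cite{cm1,cm2} on a closed 3-manifold satisfies these conditions term by term.

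\paragraph{The three regimes}-\quad We shall prove the following statements.
\begin{itemize}\itshape
\item[(a)] Let $\zeta_0>\zeta_0^*$ and $w>1/5$. Every solution with an isotropic singularity is FRW for all sufficiently large $\rho$. It is either the flat power-law model, or a closed model with $\rho/3H^2\to(\zeta_0/\zeta_0^*)^2$. For $w\leqslant1/5$ the conclusion holds if one also assumes $\rho/3H^2\to1$.
\item[(b)] Let $\zeta_0=\zeta_0^*$. Every solution with an isotropic singularity and $n=O(\rho^{-s})$, for some $s>0$, is FRW for all sufficiently large $\rho$.
\item[(c)] For every $\zeta_0\leqslant\zeta_0^*$ there is an exact non-FRW solution with an isotropic singularity. At $\zeta_0=\zeta_0^*$ its anisotropy decays as $1/|\ln t|$.
\end{itemize}
The idea behind (a) and (b) is familiar from ancient solutions of geometric flows: a small perturbation which has been damped for infinitely many e-folds must vanish. We control the nonlinear terms by interpolation, a device also used in proofs of stable Big Bang formation \cite{frs}. No well-posedness of the viscous equations is needed.

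\section{The Friedmann Limit}\label{sec2}

In this Section and the next we consider a solution with an isotropic singularity and $\zeta_0\geqslant\zeta_0^*$. In the case of equality we assume the decay stated in (b).

\paragraph{Dimensionless variables}-\quad Put $z=\sqrt3\zeta_0$, $z_*=\sqrt3\zeta_0^*=w+\frac13$, and
\begin{equation}
\Omega=\frac{\rho}{3H^2}\;,\quad k=\Omega-1\;,\quad y=\frac z{\sqrt\Omega}\;,\quad
\gamma=\frac{\rho+P}\rho=1+w-y\;,\quad q=\tfrac12(3\gamma-2)\Omega\;.
\end{equation}
By (i) and (ii), $\Omega$ stays in a compact subset of $(0,\infty)$ and $\gamma\geqslant c$. Let $D$ be the derivative projected orthogonally to $u$, let $\omega$ now denote the vorticity vector, and let $E$, $B$ be the electric and magnetic Weyl tensors. Using gradient variables as in \cite{eb}, we define
\begin{equation}
\Sigma=\frac\sigma H\;,\quad W=\frac\omega H\;,\quad\A=\frac AH\;,\quad\E=\frac E{H^2}\;,\quad\B=\frac B{H^2}\;,\quad G=\frac{D\rho}{H\rho}\;,\quad Z=\frac{DH}{H^2}\;.
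\end{equation}
A dot is the projected derivative along $u$, and $f'=\dot f/H$. We call a dimensionless spatial tensor \emph{regular} if it is bounded together with all its iterated derivatives by $'$ and $H^{-1}D$. By (ii), all the fields above are regular.

Energy conservation gives $(\ln\rho)'=-3\gamma$. We use the time $T=-\ln\rho/(3\bar\gamma)$, where the constant $\bar\gamma>0$ is fixed below. By (i), the fluid lines identify all the slices $M_T$, which are connected, and the singularity lies at $T=-\infty$. In comoving coordinates
\[
g=-N^2(dT-\beta_idx^i)^2+h_{ij}dx^idx^j\;,\qquad \beta=DT=-HG/(3\bar\gamma)\;,\qquad\partial_Tf=(\bar\gamma/\gamma)f'
\]
for scalars $f$. We give $M_T$ the metric $\hat h=H^2h_{ij}dx^idx^j$, which is complete by (i) because $G$ is bounded. Dimensionless spatial tensors are identified with the tensors on $(M_T,\hat h)$ having the same orthonormal components.

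The symbols $\D$, $\dv$, $\curl$ and $\Delta$ refer to the Levi-Civita connection of $\hat h$, and angle brackets denote the symmetric trace-free part. The connection $D$ is obtained from that of $h_{ij}$ by the substitution $\partial_i\to\partial_i+\beta_i\partial_T$. Hence $H^{-1}Df-\D f$ is a sum of products of $G$ or $Z$ with $f$ or $f'$, with regular coefficients. In particular $\D$ preserves regularity.

\paragraph{Orders of smallness}-\quad Let $f$ be regular and let $m$ be the supremum of $|f|$ over times $\leqslant T$. The Landau-Kolmogorov inequality on a half-line reads $\|\phi^{(1)}\|_\infty\leqslant C_l\|\phi\|_\infty^{1-1/l}\|\phi^{(l)}\|_\infty^{1/l}$. We apply it in a parallel frame along past fluid lines and along geodesics of the slices. At all times $\leqslant T$, and for every $\delta>0$, it gives
\begin{equation}\label{interp}
|f'|+|\D f|\leqslant C_\delta\,m^{1-\delta}\;.
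\end{equation}
By iteration the same bound holds for higher derivatives. We measure the anisotropy by
\begin{equation}
\N(T)=\sup_{\tilde T\leqslant T}\;e^{\lambda(T-\tilde T)}\sup_{M_{\tilde T}}n\;.
\end{equation}
Here $\lambda=0$ in case (a). In case (b) we take $\lambda>0$ so small that $\N$ is finite. In both cases $\N\to0$ as $T\to-\infty$, and
\begin{equation}\label{mono}
\N(\tilde T)\leqslant e^{-\lambda(T-\tilde T)}\N(T)\qquad(\tilde T\leqslant T)\;.
\end{equation}
We work at times $T\leqslant T_1$, with $T_1$ sufficiently early, and $o(1)$ means uniformly small as $T_1\to-\infty$.

We write $f=\Oo_p$ ($p=1,2$) if $f$ is regular and $|f|\leqslant C_\delta\N^{p-\delta}$ for every $\delta>0$. The symbol $\simeq$ means equality up to $\Oo_2$. By \eqref{interp}, both classes are closed under differentiation, and clearly $\Oo_1\Oo_1=\Oo_2$. By definition $\Sigma,W,\A=\Oo_1$. We shall show that they are $\Oo_2$.

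\paragraph{The covariant equations}-\quad The source in \eqref{field} has the algebraic form of a perfect fluid. We can therefore use the exact $1+3$ equations of \cite[Sec.~1.3]{tcm}, with pressure $P$ and without heat flux or anisotropic stress. With $S=\D_{\langle i}\A_{j\rangle}$, they give $(\ln H)'=-1-q+\Oo_1$ and
\begin{gather}
\Sigma'\simeq(q-1)\Sigma-\E+S\;,\qquad W'\simeq(q-1)W-\tfrac12\curl\A\;,\label{kin}\\
\E'\simeq(2q-1)\E-(q+\Omega)\Sigma+\curl\B\;,\label{weyl}\\
\dv\Sigma\simeq2Z+\curl W\;,\qquad\B\simeq\curl\Sigma+\D_{\langle i}W_{j\rangle}\;,\qquad\dv\E\simeq\Omega G\;.\label{con}
\end{gather}
To justify the error terms, note that the exact equations contain $H^{-1}D$ in place of $\D$. They also contain further products of two of the fields $\Sigma,W,\A,\E,\B$, one factor always being $\Sigma$, $W$ or $\A$. The exact forms of \eqref{kin} and \eqref{con} thus show successively that $\E,Z,\B,G=\Oo_1$. The omitted products and the replacement of $H^{-1}D$ by $\D$ then contribute only $\Oo_2$. Moreover $\D\ln H$ and $\D\Omega$ are $\Oo_1$. So, on $\Oo_1$ fields, functions of $\Omega$ commute with $\D$ up to $\Oo_2$.

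The Euler equation $(\rho+P)A=-DP$ and the gradient of $\dot\rho=-3H(\rho+P)$ read
\begin{equation}\label{fluid}
\gamma\A=yZ-(w-\tfrac12y)G\;,\qquad G'\simeq(q+3\gamma-3)G-3\gamma Z\;.
\end{equation}
For the second we used $(D\rho)^{\displaystyle\cdot}=D\dot\rho+\dot\rho A-HD\rho$, valid up to quadratic terms. The contributions of $DP$ and $A$ cancel.

Since $G=\Oo_1$, the early slices are spacelike, with normal $u+\Oo_1$ and second fundamental form $H(h+\Oo_1)$. The Gauss equation and the definition of $\hat h$ give
\begin{equation}\label{geom}
\Ric(\hat h)=2k\hat h+\Oo_1\;,\qquad\partial_T\hat h=(\bar\gamma/\gamma)(-2q\hat h+\Oo_1)\;.
\end{equation}
The commutation rules of a space of constant curvature therefore hold up to $\Oo_2$. For a tensor $f$, a vector $v$ and a symmetric trace-free tensor $U$, all $\Oo_1$, they are
\begin{gather}
(\D f)'\simeq\D f'+q\D f\;,\qquad\curl\D_{\langle i}v_{j\rangle}\simeq\tfrac12\D_{\langle i}\curl v_{j\rangle}\;,\label{comm}\\
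\curl\curl U\simeq-\Delta U+\tfrac32\D_{\langle i}\dv U_{j\rangle}+3kU\;.\label{weitz}
\end{gather}

\paragraph{The two possible limits}-\quad The equations for $\rho$ and $H$ give
\begin{equation}\label{Om}
\Omega'=\Phi(\Omega)+\Oo_1\;,\qquad\Phi=2qk=3\sqrt\Omega\,(z_*\sqrt\Omega-z)(\Omega-1)\;.
\end{equation}
We have $\Phi>0$ for $\Omega<1$. If $\Omega\leqslant1-\epsilon$ at a sufficiently early point, $\Omega$ would decrease at a definite rate along the whole past fluid line, contradicting its lower bound. Hence $\Omega\geqslant1-o(1)$.

For $z=z_*$, $\Phi$ is also positive for $\Omega>1$. A sufficiently early value $\Omega\geqslant1+\epsilon$ would then grow, to the future, beyond the upper bound on $\Omega$. So $\Omega\to1$ uniformly.

For $z>z_*$, $\Phi$ is negative between $1$ and $\Omega_*=(z/z_*)^2$, and positive above $\Omega_*$. If $\Omega$ does not tend uniformly to $1$, then $\Omega\geqslant1+\epsilon$ at arbitrarily early points. By \eqref{Om}, $\Omega\to\Omega_*$ to the past along some fluid line. As $\D\Omega\to0$, the Ricci curvature is at least $k_*=\Omega_*-1>0$ on balls about this line whose radii tend to infinity. By Myers' argument the slices are compact with bounded diameter, so $\Omega\to\Omega_*$ uniformly.

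We now fix $\bar\gamma=\lim\gamma$. Only two regimes are left:
\begin{align*}
&\text{\emph{flat}:}&&k\to0\;,&&y\to z\;,&&q\to-\mu\;,&&3\bar\gamma=2-2\mu\;,\quad\mu=\tfrac32(z-z_*)\in[0,1)\;;\\
&\text{\emph{closed}:}&&k\to k_*\;,&&y\to z_*\;,&&q\to0\;,&&3\bar\gamma=2\;.
\end{align*}
In the flat regime $\mu+\lambda>0$, and in the closed one $\lambda=0$. In both, $\Omega'\to0$.

\section{The Rigidity of the FRW Model}

\paragraph{Weighted means}-\quad Fix $T_2\leqslant T_1$, a fluid line $x_0$ and a small $\epsilon>0$. For $T\leqslant T_2$, let $d$ be the $\hat h$-distance from $x_0$ in $M_T$. We denote by $[f]$ the mean of $f$ over $M_T$ with respect to the measure $e^{-r}dV_{\hat h}$, where
\[
r=\epsilon\,e^{\lambda(T-T_2)/4}\,d\quad\text{(flat regime)}\;,\qquad r=0\quad\text{(closed regime)}\;.
\]
In the flat regime $\Ric(\hat h)\geqslant-o(1)\,e^{\lambda(T-T_2)/2}$. For $\lambda=0$ this is clear from \eqref{geom}. In case (b) we have $\Phi\geqslant0$, so $k'\geqslant-C\N^{1/2}$. Integrating from $-\infty$ with \eqref{mono} gives $k\geqslant-C\N^{1/2}$, and the bound follows from \eqref{geom} and \eqref{mono}.

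Thus, in units in which $r$ is the distance, $\Ric\geqslant-o(1)$. By the Bishop-Gromov theorem, the area of geodesic spheres divided by that of the comparison space is non-increasing in $r$. It follows that the means exist and that
\[
[r]\leqslant\frac{\int_0^\infty r^3e^{-r}dr}{\int_0^\infty r^2e^{-r}dr}+o(1)=3+o(1)\;.
\]
By \eqref{geom}, $\partial_Tr=(\mu+\frac14\lambda+o(1))\,r\geqslant0$ almost everywhere, and the volume element grows at a uniform rate up to $o(1)$. For $f\geqslant0$ we have
\[
\tfrac d{dT}[f]=[\partial_Tf]-[f\partial_Tr]+[f][\partial_Tr]+o(1)[f]\;.
\]
Dropping the second term, and integrating by parts for a bounded vector field $J$, we get
\begin{equation}\label{mean}
\tfrac d{dT}[f]\leqslant[\partial_Tf]+(3\mu+\tfrac34\lambda+o(1))[f]\;,\qquad\big|[\dv J]\big|\leqslant\epsilon\,[|J|]\;.
\end{equation}
In the closed regime \eqref{mean} holds with $\mu=\lambda=\epsilon=0$. In both regimes, at $T=T_2$, the ball of radius $s\leqslant1$ about $x_0$ carries at least a fraction $c_1s^3$ of the measure, again by Bishop-Gromov.

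\paragraph{A decay criterion}-\quad Let $V=\Oo_1$, and let $f$ be a positive definite quadratic form in $V$ with constant coefficients. We write $\R$ for any remainder bounded by $o(1)[f]+C_\delta\N^{2-\delta}[f]^{1/2}$ for every $\delta>0$. Then, if the inequality holds uniformly in $x_0$ and $T_2$,
\begin{equation}\label{crit}
\tfrac d{dT}[f]\leqslant c_0[f]+\R\quad\text{with}\quad c_0<2\lambda\qquad\Longrightarrow\qquad V=\Oo_2\;.
\end{equation}
Indeed, after a slight increase of $c_0$, Young's inequality gives $\frac d{dT}[f]\leqslant c_0[f]+C_\delta\N^{4-2\delta}$. Since $[f]\leqslant C_\delta\N^{2-2\delta}$, \eqref{mono} implies $e^{-c_0T}[f]\to0$ as $T\to-\infty$. Integrating, and using \eqref{mono} again, we find $[f](T_2)\leqslant C_\delta\N(T_2)^{4-2\delta}$ for small $\delta$.

Now let $m$ be the supremum of $|V|$ over times $\leqslant T$. Choose $(T_2,x_0)$, with $T_2\leqslant T$, at which $|V|\geqslant m/2$. By \eqref{interp}, $|V|\geqslant m/4$ on a ball of radius proportional to $m^\delta$. Hence $m^{2+3\delta}\leqslant C_\delta\N(T)^{4-2\delta}$. As $\delta$ is arbitrarily small, $V=\Oo_2$.

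\paragraph{The vorticity}-\quad We use the Euler equation together with the exact identities $\varepsilon_{abc}D^bD^cP=-2\dot P\omega_a$ and $P'/(\rho+P)=3-3\gamma+\gamma'/\gamma$. The second of \eqref{kin} becomes
\[
W'\simeq(q+3\gamma-4-\gamma'/\gamma)\,W\;.
\]
The coefficient is at most $-2+o(1)$, and $W$ is bounded. Integration from $T=-\infty$ along the fluid lines gives $W=\Oo_2$. Then \eqref{kin} gives $\curl\A=\Oo_2$, and \eqref{comm} gives $\curl S=\Oo_2$.

\paragraph{The density perturbations}-\quad The divergence of the first of \eqref{kin}, with \eqref{con} and \eqref{comm}, is
\[
Z'\simeq(2q-1)Z-\tfrac12\Omega G+\tfrac12\dv S\;.
\]
Put $\Gamma=\D_{\langle i}G_{j\rangle}$ and $Y=\D_{\langle i}Z_{j\rangle}$. Differentiating this equation and \eqref{fluid}, we obtain
\[
\binom\Gamma Y'\simeq L\binom\Gamma Y+\frac12\binom0{\D_{\langle i}\dv S_{j\rangle}}\;,\qquad
L=\begin{pmatrix}2q+3\gamma-3&-3\gamma\\-\Omega/2&3q-1\end{pmatrix},
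\]
with $\gamma S\simeq yY-(w-\frac12y)\Gamma$. Since $\Omega'\to0$, eliminating $Y$ leads to
\begin{equation}\label{scalar}
\binom\Gamma S'\simeq\big(Q+o(1)\big)\binom\Gamma S+\frac y{2\gamma}\binom0{\D_{\langle i}\dv S_{j\rangle}}\;.
\end{equation}
The constant matrix $Q$ is similar to $\lim L$, and $Q_{11}=\lim\,(2q+\frac92\gamma-3-3\gamma w/y)$. Explicitly,
\begin{align*}
&\text{flat:}&&\text{eigenvalues }-2-3\mu\text{ and }-4\mu\;,&&Q_{11}=-5\mu-(2-2\mu)\,w/z\;;\\
&\text{closed:}&&\text{eigenvalues }-1\pm\sqrt{\Omega_*}\;,&&Q_{11}=-2w/z_*\;.
\end{align*}
Because $0<w<z_*\leqslant z$, the entry $Q_{11}$ lies strictly between the eigenvalues in both regimes. Hence $Q_{12}Q_{21}=-\det(Q-Q_{11}I)>0$, and $Q$ is self-adjoint for the positive form
\[
f=(Q_{21}/Q_{12})\,|\Gamma|^2+|S|^2\;.
\]

In the flat regime, the matrix term contributes at most $-8\mu f$ to $f'$. After integration by parts, the last term of \eqref{scalar} contributes at most $-c_2[|\dv S|^2]+C\epsilon[|S||\dv S|]+\R$, with $c_2>0$. This is bounded by $C\epsilon^2[f]+\R$. Thus \eqref{mean} yields
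\[
\tfrac d{dT}[f]\leqslant(-5\mu+\tfrac34\lambda+C\epsilon^2)[f]+\R\;.
\]
As $\mu+\lambda>0$, the criterion \eqref{crit} applies for small $\epsilon$.

In the closed regime $Q$ has a positive eigenvalue, which the viscous term must overcome. We contract \eqref{weitz} for $U=S$ with $S$ and use $\curl S=\Oo_2$:
\[
\tfrac32[|\dv S|^2]=[|\D S|^2]+3k_*[|S|^2]+\R\;.
\]
With $v=\dv S$, the trace part of $\D_lS_{ij}$ is $\frac3{10}(\hat h_{li}v_j+\hat h_{lj}v_i-\frac23\hat h_{ij}v_l)$, whose squared norm is $\frac35|v|^2$. So $|\D S|^2\geqslant\frac35|\dv S|^2$, and therefore
\[
[|\dv S|^2]\geqslant\tfrac{10}3k_*[|S|^2]+\R\;.
\]
Since $y/2\gamma\to\frac34z_*$, the viscous term lowers $Q_{22}$ by at least $\frac52z_*k_*$ in the estimate for $[f]$. The lowered matrix is still self-adjoint and has negative trace. Its determinant is
\begin{equation}\label{fifth}
-k_*+\frac{2w}{z_*}\cdot\frac52z_*k_*=(5w-1)\,k_*\;.
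\end{equation}
For $w>1/5$ it is negative definite, and \eqref{crit} applies again. This is the only step which needs $w>1/5$. In both regimes we conclude that $\Gamma,S,Y=\Oo_2$.

\paragraph{The shear}-\quad Put $F=\E-\Sigma$. By \eqref{con}, $\D_{\langle i}\dv\Sigma_{j\rangle}\simeq2Y\simeq0$ and $\B\simeq\curl\Sigma$. Then \eqref{kin}, \eqref{weyl}, \eqref{comm} and \eqref{weitz} reduce to
\begin{equation}
\Sigma'\simeq(q-2)\Sigma-F\;,\qquad(\D\Sigma)'\simeq(2q-2)\D\Sigma-\D F\;,\qquad F'\simeq2qF-\Delta\Sigma+2k\Sigma\;.
\end{equation}
We take $V=(F,\D\Sigma,\Sigma)$. For $f=|F|^2+|\D\Sigma|^2+\eta|\Sigma|^2$, with $\eta>0$ constant, we find up to terms $V\cdot\Oo_2$
\[
\tfrac12f'=2q|F|^2+(2q-2)|\D\Sigma|^2+\eta(q-2)|\Sigma|^2+(2k-\eta)F\cdot\Sigma-\dv(F\cdot\D\Sigma)\;.
\]
In the flat regime $q-2<2q$ and $2\eta|F\cdot\Sigma|\leqslant\sqrt\eta\,f$. Hence \eqref{mean} gives
\[
\tfrac d{dT}[f]\leqslant(-4\mu+3\mu+\tfrac34\lambda+\sqrt\eta+\epsilon)[f]+\R\;,
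\]
and \eqref{crit} applies for small $\eta$ and $\epsilon$.

In the closed regime we choose $\eta=2k_*$ and add $2\nu F\cdot\Sigma$ to $f$. This gives
\[
\tfrac12\tfrac d{dT}[f]\leqslant-\Big[\nu|F|^2+(2-\nu)\big(|\D\Sigma|^2+2k_*|\Sigma|^2\big)+2\nu F\cdot\Sigma\Big]+\R\;.
\]
For small $\nu>0$, both $f$ and the form in brackets are positive definite, so \eqref{crit} applies once more. In both regimes $\Sigma,\E=\Oo_2$.

\paragraph{The exact FRW solution}-\quad The constraints \eqref{con} now give $Z,G=\Oo_2$, and \eqref{fluid} gives $\A=\Oo_2$. Thus $n\leqslant C\N^{3/2}$ and, by \eqref{mono},
\begin{equation}
\N(T)\leqslant C\,\N(T)^{3/2}\;.
\end{equation}
Since $\N\to0$, it vanishes identically at early times, and so does every $\Oo_1$ field. The slices are then orthogonal to a geodesic, shear-free flow, $H$ is constant on each of them, and by \eqref{geom} they have constant curvature. The solution is FRW.

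Finally, $\Omega'=\Phi(\Omega)$ now holds exactly. For $z>z_*$ the value $\Omega=1$ attracts to the future, so the only solution which tends to it in the past is $\Omega\equiv1$. This is the flat power law. In the other regime $k>0$ and the model is closed. Statements (a) and (b) are proved.

\section{The Kantowski-Sachs Model}

We now take $z\leqslant z_*$ and prove (c), using the phase-plane method that is customary for homogeneous viscous models \cite{bk,bc}. Consider, with $\xi$ periodic and $u=\partial_t$,
\[
ds^2=-dt^2+b_1^2\,d\xi^2+b_2^2\,(d\theta^2+\sin^2\theta\,d\varphi^2)\;.
\]
Define $X$ and $K$ by $\dot b_1/b_1=H(1-2X)$, $\dot b_2/b_2=H(1+X)$ and $K=1/(3b_2^2H^2)$. Then $n=\sqrt6\,|X|$. Equations \eqref{field} are equivalent to $\Omega=1-X^2+K$, $H'=-(1+\tilde q)H$ and
\begin{equation}\label{ks}
X'=(\tilde q-2)X-K\;,\qquad K'=2(\tilde q-X)K\;,\qquad\tilde q=2X^2+\tfrac32(z_*\Omega-z\sqrt\Omega)\;.
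\end{equation}
This system is analytic near the origin. Its eigenvalues there are $q_0-2<0$ and $2q_0$, where $q_0=\frac32(z_*-z)\in[0,2)$.

Any orbit with $K>0$ which tends to the origin in the past satisfies (i)--(iii) at early times. Indeed, the slices are compact and $\gamma\to1+w-z\geqslant2/3$. The spatial metric is locally symmetric, so all the normalized derivatives in (ii) are smooth functions of $(X,K)$.

\paragraph{Below the threshold}-\quad For $q_0>0$ the unstable manifold provides such an orbit, with $X=-K/(2+q_0)+O(K^2)$. Its shear is non-zero, so it is not FRW. The anisotropy decays as $t^{2-x}$ with $x=2/(1+q_0)$, in agreement with \cite{cm1,cm2}.

\paragraph{At the threshold}-\quad For $q_0=0$ there is a center manifold $X=-\frac12K+O(K^2)$. On it
\[
\tilde q=\tfrac34z_*K+O(K^2)\;,\qquad K'=\tfrac32(1+w)K^2+O(K^3)\;,
\]
so its branch $K>0$ tends to the origin in the past. As $d(H^{-1})/dt=1+\tilde q\to1$, we can place the singularity at $t=0$, and then $Ht\to1$. Hence $K\sim2/(3(1+w)|\ln t|)$. Moreover
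\[
(\ln b_1H)'=-2X-\tilde q=\tfrac34(1-w)K+O(K^2)\;,
\]
so $b_1H$ is asymptotic to a constant multiple of $K^{(1-w)/(2+2w)}$. We obtain an exact solution with
\begin{equation}\label{log}
b_1^2\sim\mathrm{const}\cdot t^2|\ln t|^{-\frac{1-w}{1+w}}\;,\quad b_2^2\sim\frac{1+w}2\,t^2|\ln t|\;,\quad\rho\sim\frac3{t^2}\;,\quad X\sim\frac{-1}{3(1+w)|\ln t|}\;.
\end{equation}
This completes the proof of (c). It also shows that the decay assumption in (b) cannot be dropped.

We close by comparing the two pictures. The power-law expansion of \cite{cm1,cm2} locates the threshold correctly, but it misses the endpoint. The solution \eqref{log} has the Friedmann density corresponding to $x=2$, and it escapes the expansion only through its logarithms. Above the threshold the obstruction is stronger than the failure of a series: for every $\zeta_0>\zeta_0^*$, no departure from FRW is possible under (i)--(iii).

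This rigidity does not follow from the accelerated background alone. A perfect fluid with the same scale factor has a negative squared sound speed, and its linear perturbations include modes which vanish at the singularity faster than any power. It is the forward diffusion in \eqref{scalar} that excludes them here. The value $1/5$ in \eqref{fifth} is the one known from the stability of the Einstein static Universe \cite{gib,bemt}. We leave open whether non-FRW solutions approach the closed regime for $w\leqslant1/5$, and how far the bounds (ii) can be relaxed.

\end{document}
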